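# $L^p$-Taylor approximations with arbitrary mollifiers

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly which families of mollifiers give Sobolev functions a first order Taylor approximation in the mixed norm $L^p_x(L^{pq}_h)$. The answer is an explicit condition on the mass they give to balls and, when $p=1$, to dyadic annuli. It is valid for all $1\le p,q<\infty$, and the mollifiers may be non-radial, non-monotone or singular. It follows that Spector's theorem for radial non-increasing mollifiers holds for all mollifiers when $p>1$ and $pq<p^*$, and that it fails when $pq=p^*$, which answers a question of his. We also find the optimal Lorentz space in which the approximation survives at the endpoints, and remove the remaining hypothesis on the mollifiers from a formula of Leoni and Spector.

## 1 Introduction

### 1.1 $L^p$-Taylor approximations and mollifiers

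Calderón and Zygmund [6] proved that a function in $W^{1,p}$ is differentiable almost everywhere in an averaged sense, with averages taken to any finite power up to the Sobolev exponent. This exponent is $p^*=\frac{Np}{N-p}$ for $p<N$, and we set $p^*=\infty$ for $p\ge N$. Spector [19] proved an integrated form of their theorem, and then replaced averages on balls by mollifiers of the kind used by Bourgain, Brezis, and Mironescu [3]. We allow these mollifiers to be measures.

**Definition 1.1** *A kernel is a finite non-negative Borel measure $\rho$ on $\mathbb R^N$ with $\rho(\{0\})=0$. A family of mollifiers is a family of kernels $\{\rho_\epsilon\}_{0<\epsilon<1}$ such that*

$$\rho_\epsilon(\mathbb R^N)=1,\qquad \lim_{\epsilon\to0}\rho_\epsilon(\{|h|>\delta\})=0\quad\text{for all }\delta>0.\tag{1.1}$$

We identify a non-negative function in $L^1(\mathbb R^N)$ with the kernel of which it is the density. The following is Theorem 1.8 of [19].

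**Theorem 1.2 (Spector)** *Let $1<p<\infty$, $1\le q<\infty$ and $pq<p^*$. Let $\{\rho_\epsilon\}\subset L^1(\mathbb R^N)$ be radial non-increasing mollifiers and let $\eta>0$. Then*

$$\lim_{\epsilon\to0}\int_K\left(\int_{B(0,\eta)}\frac{|f(x+h)-f(x)-\nabla f(x)\cdot h|^{pq}}{|h|^{pq}}\,d\rho_\epsilon(h)\right)^{\frac1q}dx=0\tag{1.2}$$

*for every $f\in W^{1,p}_{loc}(\mathbb R^N)$ and every compact $K\subset\mathbb R^N$.*

For averages on balls, (1.2) is also true when $p=1$ and when $pq=p^*$ [19, Theorem 1.3]. For general mollifiers, [19] gives a counterexample with $p=1$ and asks whether the restriction $pq<p^*$ is necessary.

We shall find a necessary and sufficient condition for (1.2), with no restriction on $p$, on $q<\infty$, or on the mollifiers. Let $A_k:=\{2^{k-1}<|h|\le2^k\}$, and for a kernel $\rho$ define

$$\mathcal B_\delta(\rho):=\delta^{p-N}\int_{|x|>2\delta}\frac{\rho(B(x,\delta))^{1/q}}{|x|^p}\,dx,\qquad \mathcal B(\rho):=\sup_{\delta>0}\mathcal B_\delta(\rho),\qquad \mathcal S(\rho):=\sum_{k\in\mathbb Z}\rho(A_k)^{1/q},$$

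$$\Lambda(\rho):=\begin{cases}\mathcal B(\rho)+\rho(\mathbb R^N)^{1/q}&\text{if }p>1,\\ \mathcal B(\rho)+\mathcal S(\rho)&\text{if }p=1.\end{cases}$$

We write $\rho^\eta$ for the restriction of $\rho$ to $B(0,\eta)$, and

$$J_\rho(f):=\int_{\mathbb R^N}\left(\int_{\mathbb R^N}\frac{|f(x+h)-f(x)|^{pq}}{|h|^{pq}}\,d\rho(h)\right)^{\frac1q}dx.$$

Our main result is the following.

**Theorem 1.3** *Let $1\le p,q<\infty$, let $\{\rho_\epsilon\}$ be any family of mollifiers, and let $\eta>0$. The following are equivalent.*

*(i) The convergence (1.2) holds for all $f\in W^{1,p}_{loc}(\mathbb R^N)$ and all compact $K$.*

*(ii) The convergence (1.2) holds with $K=\mathbb R^N$ for all $f\in W^{1,p}(\mathbb R^N)$.*

*(iii) $\limsup_{\epsilon\to0}J_{\rho_\epsilon^\eta}(f)<\infty$ for all $f\in W^{1,p}(\mathbb R^N)$ with compact support.*

*(iv) $\limsup_{\epsilon\to0}\Lambda(\rho_\epsilon^\eta)<\infty$.*

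It rests on a two-sided estimate for a single kernel.

**Theorem 1.4** *Let $1\le p,q<\infty$. There is a constant $C=C(N,p,q)$ such that for every kernel $\rho$*

$$C^{-1}\Lambda(\rho)\le\sup\left\{J_\rho(f):f\in W^{1,p}(\mathbb R^N),\ \|\nabla f\|_{L^p}\le1\right\}\le C\Lambda(\rho).$$

*If $p=1$, then also $J_\rho(f)\le C\Lambda(\rho)|Df|(\mathbb R^N)$ for all $f\in BV(\mathbb R^N)$.*

The proof shows that it suffices to test the inequality on the dilates of one bump function when $p>1$, and on characteristic functions of balls when $p=1$.

In most cases condition (iv) takes a simpler form.

**Corollary 1.5** *Let $1\le p<\infty$ and $1<q<\infty$.*

*(a) If $p>1$ and $pq<p^*$, then (i)–(iv) hold for every family of mollifiers.*

*(b) If $p=1$ and $q\le1^*$, then (i)–(iv) hold if and only if*

$$\limsup_{\epsilon\to0}\mathcal S(\rho_\epsilon^\eta)<\infty.\tag{1.3}$$

*(c) If $1<p<N$ and $pq=p^*$, then (1.3) implies (i)–(iv). For radial non-increasing mollifiers in $L^1(\mathbb R^N)$, it is equivalent to them.*

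*(d) If $p<N$ and $pq>p^*$, then (i)–(iv) fail for every family of mollifiers in $L^1(\mathbb R^N)$.*

Part (a) removes every structural hypothesis from Theorem 1.2. Averages on balls satisfy (1.3), which explains their better behavior. By contrast, the radial decreasing mollifiers

$$\rho_\epsilon(h)=\frac{\epsilon}{\mathcal H^{N-1}(S^{N-1})}\,\frac{\chi_{B(0,1)}(h)}{|h|^{N-\epsilon}},\tag{1.4}$$

which give rise to the Gagliardo semi-norms, have $\rho_\epsilon(A_k)=2^{k\epsilon}(1-2^{-\epsilon})$ for $k\le0$. For them $\mathcal S(\rho_\epsilon^\eta)$ is of order $\epsilon^{1/q-1}$, so (1.3) fails. Thus the restriction $pq<p^*$ in Theorem 1.2 is necessary.

Singular mollifiers can go beyond the Sobolev exponent, and their dimension then takes the place of $N$.

**Corollary 1.6** *Let $\mu$ be a probability measure with compact support $F\subset\mathbb R^N\setminus\{0\}$, such that $\mu(B(x,t))$ is comparable to $t^\alpha$ for $x\in F$ and $0<t\le1$. Let $\rho_\epsilon(E):=\mu(E/\epsilon)$. Then (i)–(iv) hold if and only if $\alpha(1-\frac1q)\le p$.*

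For example, averages on the spheres $\partial B(0,\epsilon)$ give a Taylor approximation exactly for $q\le\frac{N-1}{N-1-p}$ when $p<N-1$, and for all finite $q$ when $p\ge N-1$.

Finally, we identify what is true for all mollifiers in the endpoint cases (b) and (c). Define the remainder

$$R_\epsilon f(x):=\left(\int_{B(0,\eta)}\frac{|f(x+h)-f(x)-\nabla f(x)\cdot h|^{pq}}{|h|^{pq}}\,d\rho_\epsilon(h)\right)^{\frac1{pq}},$$

so that (ii) says that $R_\epsilon f\to0$ in $L^p(\mathbb R^N)$.

**Theorem 1.7** *Let $1\le p<\infty$, $1<q<\infty$ and $pq\le p^*$. For every family of mollifiers and every $f\in W^{1,p}(\mathbb R^N)$, one has $R_\epsilon f\to0$ in the Lorentz space $L^{p,pq}(\mathbb R^N)$. If $p=1$ or $pq=p^*$, this space cannot be replaced by $L^{p,s}(\mathbb R^N)$ for any $s<pq$, even for the mollifiers (1.4).*

### 1.2 Connections to earlier work

The functionals $J_\rho$ with $q>1$ were studied by Leoni and Spector [14], who claimed a characterization of Sobolev spaces for non-radial mollifiers in the range $pq\le p^*$. The upper bound in that paper contained an error for $q>1$, as they explain in [15]. Spector [19, Section 5] proved this bound for $p>1$ and $pq<p^*$, provided the mollifiers have radial non-increasing majorants of bounded mass which also concentrate at the origin. In Section 5 we remove this proviso and show that the claim is false at $pq=p^*$.

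The case $q=1$ is well understood, because the two integrals can be interchanged. Brezis and Nguyen [5, Proposition 1] proved (1.2) in this case for all radial mollifiers. Necessary and sufficient conditions for the formula of Bourgain, Brezis, and Mironescu are due to Davoli, Di Fratta, and Pagliari [9] and to Gennaioli and Stefani [12]. Liu and Zhang [16] give such conditions for energies of Besov type, where the inner integral is the one in $x$.

For $q>1$, Brezis and Nguyen [4] treated $p=1$ and radial mollifiers. They proved convergence of the energies for functions in $W^{1,q}$ and exhibited pathologies for less regular functions. An example above the Sobolev exponent, in the spirit of Corollary 1.5(d), is in [5, Theorem 3]. Dai, Grafakos, Pan, Yang, Yuan, and Zhang [8], and Zhu, Yang, and Yuan [21], treat radial decreasing mollifiers with more general norms in $x$. For the Gagliardo kernels, Mohanta [18] proves convergence of the energies on arbitrary domains when $p>1$ and $pq<p^*$; see also Dughayshim [10]. To our knowledge, no characterization of the admissible mollifiers was known for any $q>1$.

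Theorem 1.4 resembles the trace theorems of Adams [1] and Maz'ya [17]. For $p<N$ and $s>p$, these say that $\|f\|_{L^s(\nu)}\le C\|\nabla f\|_{L^p}$ holds exactly when $\sup_{x,\delta}\delta^{p-N}\nu(B(x,\delta))^{p/s}$ is finite. In our condition an integral in $x$ replaces the supremum in $x$.

For $p>1$ our proof uses the classical stopping cubes of Calderón and Zygmund. For $p=1$ it uses the loss of total variation from one dyadic scale to the next (Lemma 3.1). Telescoping a quantity that is monotone in the scale is an idea found in the martingale Sobolev inequalities of Ayoush, Stolyarov, and Wojciechowski [2]. Other multiscale decompositions of $BV$ appear in [7, 20]. The weight in the proof of Theorem 1.7 is suggested by Hedberg's inequality [13].

The paper is organized as follows. Section 2 fixes notation and contains two lemmata on kernels. Section 3 is devoted to Theorem 1.4. In Section 4 we deduce the convergence results stated above. Section 5 gives applications to arbitrary open sets and to functions of bounded variation, and an example at the critical exponent.

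## 2 Preliminaries

Throughout we write

$$r:=pq,\qquad \gamma:=p-N+\frac Nq.$$

The number $\gamma$ is positive, zero or negative according as $pq<p^*$, $pq=p^*$ or $pq>p^*$. Positive constants $C,c$ depend only on $N,p,q$ unless we say otherwise.

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $3Q$ for its concentric triple, and $u_Q=\fint_Qu$. The dyadic cubes of side $2^j$ form the family $\mathcal D_j$, and $Q_j(y)$ is the one containing $y$. Two cubes *touch* if their closures meet. The Hardy–Littlewood maximal operator is denoted by $\mathcal M$. For $f\in BV$ we write $Df=\nabla f\,\mathcal L^N+D^sf$ for the Lebesgue decomposition of the derivative.

All functions are taken to be Borel. Set

$$T_\rho f(x):=\left(\int\frac{|f(x+h)-f(x)|^r}{|h|^r}\,d\rho(h)\right)^{\frac1r},$$

so that $T_\rho$ is sublinear and $J_\rho(f)=\|T_\rho f\|_{L^p}^p$. If $Z$ is Lebesgue null, then $\{(x,h):x+h\in Z\}$ is $\mathcal L^N\otimes\rho$-null by Tonelli's theorem. Hence, even for singular $\rho$, the choice of a representative of $f$ affects $T_\rho f$ only on a null set. For the same reason, Fatou's lemma gives

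$$f_i\to f\ \text{ a.e.}\quad\Longrightarrow\quad T_\rho f\le\liminf_{i\to\infty}T_\rho f_i\ \text{ a.e.}\tag{2.1}$$

We use three standard facts; see [11]. The first is the Sobolev–Poincaré inequality: for every cube $Q$ and finite $s\in[1,p^*]$,

$$\left(\fint_Q|f-f_Q|^s\right)^{\frac1s}\le C_s\,\ell(Q)\left(\fint_Q|\nabla f|^p\right)^{\frac1p}.\tag{2.2}$$

The second follows from the case $s=p=1$ by telescoping: at each Lebesgue point $x$ of $f\in W^{1,1}_{loc}$, and for all $t>0$,

$$\fint_{B(x,t)}|f(z)-f(x)|\,dz\le Ct\,\mathcal M(|\nabla f|)(x).\tag{2.3}$$

The third is that, for $u\in L^1(\mathbb R^N)$ and a unit vector $e$,

$$|D_eu|(\mathbb R^N)=\sup_{t\ne0}\frac{\|u(\cdot+te)-u\|_{L^1}}{|t|}.\tag{2.4}$$

The next lemma is the only point in the upper bound where $\mathcal B(\rho)$ enters.

**Lemma 2.1** *Let $Q$ be a cube of side $\ell$, and let $u\ge0$ vanish outside $Q$. Then*

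$$\int_{\mathbb R^N}\left(\int_{|h|>\ell/3}u(x+h)\,\frac{d\rho(h)}{|h|^r}\right)^{\frac1q}dx\le C\Lambda(\rho)\,\ell^{N-p}\left(\fint_Qu\right)^{\frac1q}.$$

**Proof.** Let $\nu$ be the measure $|h|^{-r}d\rho(h)$ restricted to $\{|h|>\ell/3\}$, and let $\delta:=2\sqrt N\ell$. Tile $\mathbb R^N$ by cubes $P$ of side $\ell$. If $x\in P$ and $u(x+h)\ne0$, then $h\in Q-P$. By Jensen's inequality and Tonelli's theorem,

$$\int_P\left(\int u(x+h)\,d\nu(h)\right)^{\frac1q}dx\le|P|\,\nu(Q-P)^{\frac1q}\left(\fint_Qu\right)^{\frac1q}.$$

Let $x_Q$ be the center of $Q$. For every $z\in x_Q-P$ we have $Q-P\subset B(z,\delta)$, and the sets $x_Q-P$ tile $\mathbb R^N$. Therefore

$$\sum_P|P|\,\nu(Q-P)^{\frac1q}\le\int_{\mathbb R^N}\nu(B(z,\delta))^{\frac1q}\,dz.$$

Since $\nu(\mathbb R^N)\le(3/\ell)^r\rho(\mathbb R^N)$, the region $|z|\le2\delta$ contributes at most $C\ell^{N-p}\rho(\mathbb R^N)^{1/q}$. If $|z|>2\delta$, then $|h|>|z|/2$ on $B(z,\delta)$, so this region contributes at most $2^p\delta^{N-p}\mathcal B_\delta(\rho)$. As $\rho(\mathbb R^N)^{1/q}\le\mathcal S(\rho)$, both terms are bounded by $C\Lambda(\rho)\ell^{N-p}$ for every $p\ge1$. ∎

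We next compare $\mathcal B(\rho)$ with simpler quantities.

**Lemma 2.2** *Let $\rho$ be a kernel.*

*(a) If $\gamma>0$, then $\mathcal B(\rho)\le C\rho(\mathbb R^N)^{1/q}$.*

*(b) If $\gamma=0$, then $\mathcal B(\rho)\le C\mathcal S(\rho)$. If moreover $\rho\in L^1$ is radial non-increasing, then $\mathcal S(\rho)\le C\mathcal B(\rho)$.*

*(c) If $\gamma<0$ and $0\ne\rho\in L^1$, then $\mathcal B(\rho)=\infty$.*

**Proof.** Put $A_k^*:=A_{k-1}\cup A_k\cup A_{k+1}$. If $x\in A_k$ and $|x|>2\delta$, then $B(x,\delta)\subset A_k^*$. Hölder's inequality and Tonelli's theorem give

$$\int_{A_k\cap\{|x|>2\delta\}}\rho(B(x,\delta))^{\frac1q}\,dx\le|A_k|^{1-\frac1q}\big(|B(0,\delta)|\,\rho(A_k^*)\big)^{\frac1q}.$$

Consequently

$$\mathcal B_\delta(\rho)\le C\sum_{2^k>2\delta}(2^{-k}\delta)^\gamma\rho(A_k^*)^{\frac1q},$$

which proves (a) and the first claim of (b).

If $\rho\in L^1$, the Lebesgue differentiation theorem and Fatou's lemma yield

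$$\liminf_{\delta\to0}\delta^{-\gamma}\mathcal B_\delta(\rho)\ge|B(0,1)|^{\frac1q}\int_{\mathbb R^N}\frac{\rho(x)^{1/q}}{|x|^p}\,dx.$$

This proves (c). If $\rho$ is radial non-increasing, then $\rho(x)\ge\rho(A_k)/|A_k|$ on $A_{k-1}$. When $\gamma=0$, the part of the last integral over $A_{k-1}$ is therefore at least $c\rho(A_k)^{1/q}$. Summing in $k$ completes the proof of (b). ∎

## 3 The estimate for a single kernel

We prove Theorem 1.4 in three parts: the upper bound for $p>1$, the upper bound for $p=1$, and the lower bound.

**Proof of the upper bound for $p>1$.** Let $f\in W^{1,p}(\mathbb R^N)$, $g:=|\nabla f|$ and $a:=2^{N+1}$.

*Step 1: stopping cubes.* For $m\in\mathbb Z$, let $\mathcal F_m$ be the family of maximal dyadic cubes $S$ with $g_S>a^m$, and let $G_m$ be their union. Since $g\in L^p$, every dyadic cube on which the average of $g$ exceeds $a^m$ lies in a cube of $\mathcal F_m$. In particular $G_{m+1}\subset G_m$. By maximality,

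$$a^m<g_S\le2^Na^m\qquad\text{for }S\in\mathcal F_m,$$

so the families $\mathcal F_m$ are disjoint. Let $\mathcal F$ be their union. As $\mathcal Mg\ge ca^m$ on $G_m$, the maximal theorem gives

$$\sum_{S\in\mathcal F}g_S^p|S|\le C\sum_ma^{mp}|G_m|\le C\int(\mathcal Mg)^p\le C\int g^p.\tag{3.1}$$

For $S\in\mathcal F$, let $n_S(y)$ be the number of cubes $S'\in\mathcal F$ with $y\in S'\subset S$. If $S\in\mathcal F_m$, $S'\in\mathcal F_{m'}$ and $S'\subsetneq S$, then $a^m<g_S\le a^{m'}$, so $m'>m$. Two things follow for $n\ge1$. First, $\{n_S>n\}\subset S\cap G_{m+n}$. Second, every cube of $\mathcal F_{m+n}$ that meets $S$ is contained in $S$. Hence

$$|\{n_S>n\}|\le a^{-m-n}\int_Sg\le2^Na^{-n}|S|,$$

and so

$$\fint_Sn_S^r\le C.\tag{3.2}$$

*Step 2: a pointwise estimate.* Let $h\in A_k$ and $y=x+h$. Assume that $x$ and $y$ are Lebesgue points of $f$ and that $\mathcal Mg(y)<\infty$. This excludes only an $\mathcal L^N\otimes\rho$-null set of pairs $(x,h)$.

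Since $Q_k(y)\subset B(x,(1+\sqrt N)2^k)$, the estimate (2.3) and Poincaré's inequality give

$$|f(y)-f(x)|\le|f_{Q_k(y)}-f(x)|+\sum_{j\le k}|f_{Q_{j-1}(y)}-f_{Q_j(y)}|\le C2^k\mathcal Mg(x)+C\sum_{j\le k}2^jg_{Q_j(y)}.$$

For each $j\le k$ with $g_{Q_j(y)}>0$, choose $m$ such that $a^m<g_{Q_j(y)}\le a^{m+1}$. Let $S_j$ be the cube of $\mathcal F_m$ that contains $Q_j(y)$. Then $g_{Q_j(y)}\le a\,g_{S_j}$.

If $\ell(S_j)\ge2^k$, then $S_j\subset B(x,(1+\sqrt N)\ell(S_j))$, so $g_{S_j}\le C\mathcal Mg(x)$. These indices contribute at most $C2^k\mathcal Mg(x)$ to the last sum.

Otherwise $\ell(S_j)\le2^{k-1}<|h|$. For a given cube $S$, the indices with $S_j=S$ satisfy $2^j\le\ell(S)$, and so they contribute at most $2a\,\ell(S)g_S$. Thus

$$|f(x+h)-f(x)|\le C|h|\,\mathcal Mg(x)+C\sum_{\substack{S\in\mathcal F,\ y\in S\\ \ell(S)<|h|}}\ell(S)g_S.$$

The cubes in this sum are nested, and there are finitely many because $\mathcal Mg(y)<\infty$. If we list them in increasing order, the $i$-th one has $n_S(y)=i$. Since $\sum_ii^{-r'}<\infty$, where $r'=\frac r{r-1}$, Hölder's inequality gives

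$$|f(x+h)-f(x)|^r\le C|h|^r\mathcal Mg(x)^r+C\sum_{\substack{S\in\mathcal F\\ \ell(S)<|h|}}\big(\ell(S)g_S\big)^r\,n_S(x+h)^r.$$

*Step 3: integration.* Divide by $|h|^r$, integrate with respect to $\rho$, and use the subadditivity of $t\mapsto t^{1/q}$. After integrating in $x$ we obtain

$$J_\rho(f)\le C\rho(\mathbb R^N)^{\frac1q}\int(\mathcal Mg)^p+C\sum_{S\in\mathcal F}\big(\ell(S)g_S\big)^p\int\left(\int_{|h|>\ell(S)}n_S(x+h)^r\frac{d\rho(h)}{|h|^r}\right)^{\frac1q}dx.$$

By Lemma 2.1 and (3.2), the last integral is at most $C\Lambda(\rho)\ell(S)^{N-p}$. Now (3.1) gives $J_\rho(f)\le C\Lambda(\rho)\int g^p$. ∎

The estimate (3.1) fails when $p=1$. Its substitute is a maximum principle for dyadic averages, with an error that is summable over all scales.

**Lemma 3.1** *Let $f\in BV(\mathbb R^N)$. For $Q\in\mathcal D_j$, let $I_Q$ be the convex hull of the numbers $f_P$, where $P$ ranges over the cubes of $\mathcal D_{j+1}$ that touch $Q$. Put $c_Q:=\operatorname{dist}(f_Q,I_Q)$. Then*

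$$\sum_{j\in\mathbb Z}\sum_{Q\in\mathcal D_j}c_Q\,\ell(Q)^{N-1}\le3^NN\,|Df|(\mathbb R^N).$$

**Proof.** Let $V(u):=\sum_{l=1}^N|D_lu|(\mathbb R^N)$, where $D_l=D_{e_l}$. Let $E^i_j$ be the operator that averages in the variable $x_i$ over the dyadic intervals of length $2^j$. It is a contraction on $L^1$, and we claim that

$$|D_lE_j^iu|(\mathbb R^N)\le|D_lu|(\mathbb R^N)\qquad\text{for all }i,l.\tag{3.3}$$

For $l\ne i$ this follows from (2.4), since $E^i_j$ commutes with translations in the direction $e_l$. For $l=i$, the function $v=E^i_ju$ satisfies

$$|D_iv|(\mathbb R^N)=2^{-j}\|v(\cdot+2^je_i)-v\|_{L^1}.$$

The operator $E^i_j$ commutes with this particular translation, so (2.4) applies again.

The function $F_j:=E^1_j\cdots E^N_jf$ equals $f_Q$ on each $Q\in\mathcal D_j$. By (3.3), $V(F_j)\le V(f)\le N|Df|(\mathbb R^N)$. It is therefore enough to prove, for each $j$, that

$$2^{j(N-1)}\sum_{Q\in\mathcal D_j}c_Q\le3^N\big(V(F_j)-V(F_{j+1})\big).\tag{3.4}$$

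Put $u_0:=F_j$ and $u_i:=E^i_{j+1}u_{i-1}$, so that $u_N=F_{j+1}$. Let $d_i(x)$ be the distance from $u_{i-1}(x)$ to the convex hull of the three numbers $u_i(x+t2^je_i)$, $t\in\{-1,0,1\}$.

Fix a line parallel to $e_i$, and let $v_n$ be the value of $u_{i-1}$ on its interval $[n2^j,(n+1)2^j)$. The successive values of $u_i$ on this line are $w_m=\frac12(v_{2m}+v_{2m+1})$. On the intervals numbered $2m-1$ and $2m$, the convex hull in the definition of $d_i$ is the segment $H_m$ with endpoints $w_{m-1}$ and $w_m$. Since $w_m$ lies between $v_{2m}$ and $v_{2m+1}$,

$$\sum_n|v_{n+1}-v_n|=\sum_m\Big(|w_{m-1}-v_{2m-1}|+|v_{2m-1}-v_{2m}|+|v_{2m}-w_m|\Big).$$

For either choice of $v\in\{v_{2m-1},v_{2m}\}$, the $m$-th term on the right is at least

$$|w_{m-1}-v|+|v-w_m|=|w_m-w_{m-1}|+2\operatorname{dist}(v,H_m).$$

Average the two choices, sum in $m$, and integrate over all such lines. With (3.3) this gives

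$$2^{-j}\int d_i\,dx\le|D_iu_{i-1}|(\mathbb R^N)-|D_iu_i|(\mathbb R^N)\le V(u_{i-1})-V(u_i).\tag{3.5}$$

Now let $x\in Q\in\mathcal D_j$. Starting from $y_0=x$, choose successively $y_i=y_{i-1}+t_i2^je_i$, with $t_i\in\{-1,0,1\}$, such that

$$u_{i-1}(y_{i-1})\le u_i(y_i)+d_i(y_{i-1}).$$

All these points belong to $x+2^j\{-1,0,1\}^N$. In particular $Q_{j+1}(y_N)$ touches $Q$, so $u_N(y_N)\in I_Q$. Adding the inequalities bounds $f_Q-\max I_Q$ from above, and the same argument applies to $\min I_Q-f_Q$. We find

$$c_Q\le\sum_{i=1}^N\ \sum_{z\in\{-1,0,1\}^N}d_i(x+2^jz)\qquad\text{for }x\in Q.$$

Integrating in $x$ over $\mathbb R^N$ and using (3.5) proves (3.4). ∎

**Proof of the upper bound for $p=1$.** Let $f\in BV(\mathbb R^N)$, and define

$$M_j(y):=\max\{f_Q:Q\in\mathcal D_j,\ Q\subset3Q_j(y)\}.$$

For $Q\in\mathcal D_j$, the inclusion $Q\subset3Q_j(y)$ is equivalent to $y\in3Q$. When it holds, every cube of $\mathcal D_{j+1}$ that touches $Q$ is contained in $3Q_{j+1}(y)$. Indeed, in the maximum norm, the points of $\overline Q$ are within $2^j$ of $Q_{j+1}(y)$, while the cubes of $\mathcal D_{j+1}$ outside $3Q_{j+1}(y)$ are at distance at least $2^{j+1}$ from it. Therefore

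$$M_j(y)\le M_{j+1}(y)+\sum_{Q\in\mathcal D_j}c_Q\chi_{3Q}(y).$$

At a Lebesgue point $y$ we have $M_j(y)\to f(y)$ as $j\to-\infty$, and hence

$$f(y)\le M_k(y)+\sum_{j<k}\sum_{Q\in\mathcal D_j}c_Q\chi_{3Q}(y).\tag{3.6}$$

Let $h\in A_k$ and $y=x+h$. Then $3Q_k(y)\subset B(x,L2^k)$ with $L=1+2\sqrt N$, so

$$|M_k(y)-f(x)|\le\omega_k(x):=2^{-kN}\int_{B(0,L2^k)}|f(x+z)-f(x)|\,dz.$$

By (2.4), $\|\omega_k\|_{L^1}\le C2^k|Df|(\mathbb R^N)$. We apply (3.6) to $f$ and to $-f$, which have the same coefficients $c_Q$. This gives, for $\mathcal L^N\otimes\rho$-almost every $(x,h)$,

$$|f(x+h)-f(x)|\le\sum_k\omega_k(x)\chi_{A_k}(h)+\sum_{Q\text{ dyadic}}c_Q\,\chi_{3Q}(x+h)\,\chi_{\{|h|>\ell(Q)\}}.$$

Use Minkowski's inequality in $L^q(|h|^{-q}d\rho)$, integrate in $x$, and apply Lemma 2.1 to each cube $3Q$. The result is

$$J_\rho(f)\le\sum_k2^{1-k}\rho(A_k)^{\frac1q}\|\omega_k\|_{L^1}+C\Lambda(\rho)\sum_Qc_Q\,\ell(Q)^{N-1}.$$

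The first sum is at most $C\mathcal S(\rho)|Df|(\mathbb R^N)$, and Lemma 3.1 bounds the second. ∎

For the lower bound, fix a radial function $\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $\varphi_\delta:=\varphi(\cdot/\delta)$, so that $\|\nabla\varphi_\delta\|_{L^p}^p=C\delta^{N-p}$.

**Lemma 3.2** *For every kernel $\rho$ the following hold.*

*(a) $J_\rho(\varphi_\delta)\ge c\,\delta^{N-p}\mathcal B_\delta(\rho)$ for all $\delta>0$, and the same is true with $\chi_{B(0,\delta)}$ in place of $\varphi_\delta$.*

*(b) $\liminf_{\delta\to\infty}\delta^{p-N}J_\rho(\varphi_\delta)\ge c\,\rho(\mathbb R^N)^{1/q}$.*

*(c) If $p=1$, then $J_\rho(\chi_{B(0,R)})\ge cR^{N-1}\sum_{2^{k-1}\le R}\rho(A_k)^{1/q}$ for all $R>0$.*

**Proof.** If $|x|>2\delta$ and $h\in B(x,\delta)$, then $\varphi_\delta(-x)=0$, $\varphi_\delta(-x+h)=1$ and $|h|\le\frac32|x|$. Thus

$$T_\rho\varphi_\delta(-x)\ge\frac{2}{3|x|}\,\rho(B(x,\delta))^{\frac1r}\qquad\text{for }|x|>2\delta.\tag{3.7}$$

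The same holds for $\chi_{B(0,\delta)}$, and (a) follows.

For (b), we may assume $\rho\ne0$. A change of variables, Fatou's lemma and Jensen's inequality show that the lower limit is at least

$$\int\left(\int\Big|\nabla\varphi(x)\cdot\frac h{|h|}\Big|^rd\rho(h)\right)^{\frac1q}dx\ge\rho(\mathbb R^N)^{\frac1q-1}\iint\Big|\nabla\varphi(x)\cdot\frac h{|h|}\Big|^pdx\,d\rho(h).$$

Since $\varphi$ is radial, the right side equals $\rho(\mathbb R^N)^{1/q}\|\partial_1\varphi\|_{L^p}^p$.

For (c), put $\Gamma_\sigma:=\{h:h\cdot\sigma\ge|h|/2\}$ for $\sigma\in S^{N-1}$. Let $2^{k-1}\le R$ and $\rho(A_k)>0$. Take $x=(R-t)\sigma$ with $2^{k-3}<t<2^{k-2}$, so that $R/2<|x|<R$. For $h\in A_k\cap\Gamma_\sigma$ we have $(x+h)\cdot\sigma>R$, and hence $x+h\notin B(0,R)$. Therefore

$$T_\rho\chi_{B(0,R)}(x)\ge2^{-k}\rho(A_k\cap\Gamma_\sigma)^{\frac1q}\ge2^{-k}\rho(A_k)^{\frac1q-1}\rho(A_k\cap\Gamma_\sigma).$$

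By Tonelli's theorem, $\int_{S^{N-1}}\rho(A_k\cap\Gamma_\sigma)\,d\mathcal H^{N-1}(\sigma)=c\rho(A_k)$. Integrating in polar coordinates and summing in $k$ gives (c). ∎

**Proof of the lower bound.** Suppose that $J_\rho(f)\le M\|\nabla f\|_{L^p}^p$ on $W^{1,p}(\mathbb R^N)$. Parts (a) and (b) of Lemma 3.2 give $\mathcal B(\rho)+\rho(\mathbb R^N)^{1/q}\le CM$. If $p=1$, apply the assumption to mollifications of $\chi_{B(0,R)}$ and use (2.1). This yields $J_\rho(\chi_{B(0,R)})\le CMR^{N-1}$. Letting $R\to\infty$ in part (c), we obtain $\mathcal S(\rho)\le CM$. The proof of Theorem 1.4 is complete. ∎

## 4 Convergence of the Taylor remainder

Fix a family of mollifiers and $\eta>0$, and write $T_\epsilon:=T_{\rho_\epsilon^\eta}$. Minkowski's inequality gives

$$T_\epsilon f\le R_\epsilon f+|\nabla f|,\qquad R_\epsilon f\le R_\epsilon\psi+T_\epsilon(f-\psi)+|\nabla f-\nabla\psi|.\tag{4.1}$$

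If $\psi\in C_c^\infty(\mathbb R^N)$, then $R_\epsilon\psi$ vanishes outside a fixed compact set. By Taylor's theorem and (1.1), it also satisfies

$$\|R_\epsilon\psi\|_{L^\infty}\le C_\psi\left(\int_{B(0,\eta)}|h|^r\,d\rho_\epsilon(h)\right)^{\frac1r}\to0.\tag{4.2}$$

**Proof of Theorem 1.3.** Assume (iv). By (4.1), (4.2) and Theorem 1.4, for $f\in W^{1,p}(\mathbb R^N)$ and $\psi\in C_c^\infty(\mathbb R^N)$,

$$\limsup_{\epsilon\to0}\|R_\epsilon f\|_{L^p}\le C\Big(1+\limsup_{\epsilon\to0}\Lambda(\rho_\epsilon^\eta)^{\frac1p}\Big)\|\nabla f-\nabla\psi\|_{L^p}.$$

Density of $C_c^\infty(\mathbb R^N)$ gives (ii).

To pass from (ii) to (i), multiply $f$ by a cutoff function equal to $1$ near $K+\overline{B(0,\eta)}$.

If (i) holds and $f$ has compact support, then $T_\epsilon f$ vanishes outside a fixed compact set. The first inequality in (4.1) then gives (iii).

Finally, assume (iii). Let $X$ be the Banach space of functions in $W^{1,p}(\mathbb R^N)$ that vanish outside $B(0,2\eta)$, with norm $\|\nabla f\|_{L^p}$. The sets

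$$X_n:=\{f\in X:\|T_\epsilon f\|_{L^p}\le n\text{ for all }\epsilon<1/n\}$$

cover $X$, and they are closed by (2.1). By Baire's theorem, one of them contains a ball. Since $T_\epsilon$ is sublinear, there are $M<\infty$ and $\epsilon_0>0$ such that

$$\|T_\epsilon f\|_{L^p}\le M\|\nabla f\|_{L^p}\qquad\text{for all }f\in X,\ \epsilon<\epsilon_0.\tag{4.3}$$

For $\delta\le\eta$ we have $\varphi_\delta\in X$, so Lemma 3.2(a) gives $\mathcal B_\delta(\rho_\epsilon^\eta)\le CM^p$. For $\delta>\eta$ we have $\mathcal B_\delta(\rho_\epsilon^\eta)=0$. Since $\rho_\epsilon^\eta(\mathbb R^N)\le1$, this proves (iv) when $p>1$.

When $p=1$, we also apply (4.3) to mollifications of $\chi_{B(0,\eta)}$ and use (2.1). Lemma 3.2(c) with $R=\eta$ then gives $\mathcal S(\rho_\epsilon^\eta)\le CM$, because $\rho_\epsilon^\eta(A_k)=0$ when $2^{k-1}>\eta$. ∎

**Proof of Corollary 1.5.** Apply Lemma 2.2 to $\rho_\epsilon^\eta$. This kernel has mass at most $1$, is non-zero for small $\epsilon$, and is radial non-increasing if $\rho_\epsilon$ is. In case (a) we get $\Lambda(\rho_\epsilon^\eta)\le C$. In case (b), $\Lambda(\rho_\epsilon^\eta)$ is comparable to $\mathcal S(\rho_\epsilon^\eta)$. Cases (c) and (d) follow from parts (b) and (c) of the lemma, respectively. ∎

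**Proof of Corollary 1.6.** In this proof constants may depend on $\mu$. For small $\epsilon$ we have $\rho_\epsilon^\eta=\rho_\epsilon$. This kernel charges a bounded number of the annuli $A_k$, so $\mathcal S(\rho_\epsilon)$ is bounded. By scaling, $\mathcal B(\rho_\epsilon)=\mathcal B(\mu)$.

The quantity $\mathcal B_\delta(\mu)$ vanishes for large $\delta$, and is bounded for $\delta$ in compact subsets of $(0,\infty)$. For small $\delta$, a covering argument shows that the $\delta$-neighborhood $F_\delta$ of $F$ has measure comparable to $\delta^{N-\alpha}$. The function $x\mapsto\mu(B(x,\delta))$ vanishes outside $F_\delta$, is at most $C\delta^\alpha$ everywhere, and is at least $c\delta^\alpha$ on $F_{\delta/2}$. Hence $\mathcal B_\delta(\mu)$ is comparable to $\delta^{p-\alpha+\alpha/q}$, and the claim follows from Theorem 1.3. ∎

For the last result of this section, recall that the Lorentz quasi-norm is given by

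$$\|u\|_{L^{p,s}}^s=\int_0^\infty\big(\tau^{1/p}u^*(\tau)\big)^s\,\frac{d\tau}\tau=p\int_0^\infty t^{s-1}\,|\{|u|>t\}|^{\frac sp}\,dt,$$

where $u^*$ is the decreasing rearrangement. The spaces $L^{p,s}$ increase with $s$, and $L^{p,p}=L^p$.

**Proof of Theorem 1.7.** We first show that, for every kernel $\rho$ and $f\in W^{1,p}(\mathbb R^N)$,

$$\|T_\rho f\|_{L^{p,r}}\le C\rho(\mathbb R^N)^{\frac1r}\|\nabla f\|_{L^p}.\tag{4.4}$$

Normalize $\|\nabla f\|_{L^p}=1$, and put $G:=\mathcal M(|\nabla f|^p)$. Fix $h\ne0$ and tile $\mathbb R^N$ by cubes $Q$ of side $|h|$. Let $b_Q:=\fint_{3Q}|\nabla f|^p$. For $x\in Q$ we have $x+h\in3Q$ and $G(x)\ge cb_Q$, while (2.2) gives

$$\int_Q\frac{|f(x+h)-f(x)|^r}{|h|^r}\,dx\le C|Q|\,b_Q^q.$$

Inserting the weight $G^{1-q}$ in this integral therefore gives the bound $C|Q|b_Q$. Summing over $Q$ and integrating in $h$, we find

$$\int(T_\rho f)^r\,G^{1-q}\,dx\le C\rho(\mathbb R^N).$$

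By the weak type inequality for $\mathcal M$, any set $E$ of finite positive measure has a subset of measure at least $|E|/2$ on which $G\le C/|E|$. Hence $\int_EG^{1-q}\ge c|E|^q$, and by exhaustion this holds for every measurable $E$. It follows that

$$\|T_\rho f\|_{L^{p,r}}^r\le C\int_0^\infty t^{r-1}\int_{\{T_\rho f>t\}}G^{1-q}\,dx\,dt\le C\int(T_\rho f)^r\,G^{1-q}\,dx,$$

which proves (4.4). The convergence in $L^{p,r}$ now follows from (4.1), (4.2), (4.4) and density.

For the optimality it suffices to consider $p\le s<r$. Let $\rho_\epsilon$ be given by (1.4), and suppose that $R_\epsilon f\to0$ in $L^{p,s}$ for all $f\in W^{1,p}(\mathbb R^N)$. The Baire argument above uses only Fatou's lemma and a quasi-triangle inequality. It therefore gives (4.3) with $L^{p,s}$ on the left side. Put $t_0:=\frac12\min\{\eta,1\}$. In the rest of the proof, constants may depend on $\eta$ and $s$, but not on $\epsilon$.

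Suppose first that $r=p^*$, and take $f=\delta^{1-N/p}\varphi_\delta$, whose norm in $X$ does not depend on $\delta$. Since $1+N/r=N/p$, the estimate (3.7) gives

$$T_\epsilon f(x)\ge c\,\epsilon^{\frac1r}|x|^{-\frac Np+\frac\epsilon r}\qquad\text{for }2\delta<|x|<t_0.$$

Letting $\delta\to0$, we see that the $L^{p,s}$ quasi-norm of the right side on $B(0,t_0)$ is at most $CM$.

Suppose instead that $p=1$, and take $f=\chi_{B(0,\eta)}$. By mollification and (2.1), $\|T_\epsilon f\|_{L^{1,s}}\le CM$. Let $x=(\eta-t)\sigma$ with $0<t<t_0/2$. Every $h\in\Gamma_\sigma$ with $2t<|h|<4t$ moves $x$ out of the ball, so

$$T_\epsilon f(x)\ge c\,\epsilon^{\frac1r}\,t^{-1+\frac\epsilon r}.$$

In both cases we have found a function $u$ with $\|u\|_{L^{p,s}}\le CM$ and

$$u^*(\tau)\ge c\,\epsilon^{\frac1r}\tau^{-\frac1p+\kappa\epsilon}\qquad\text{for }0<\tau<\tau_0,$$

where $\kappa,\tau_0>0$ do not depend on the small parameter $\epsilon$. Thus $M\ge c\,\epsilon^{1/r-1/s}$, which is impossible as $\epsilon\to0$. ∎

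## 5 Application to characterizations of Sobolev spaces

We return to the formula of Leoni and Spector [14]. Let $\mu_\epsilon$ be the image of $\rho_\epsilon$ under $h\mapsto h/|h|$. These are probability measures on $S^{N-1}$, so they converge weakly-star along some sequence $\epsilon_j\to0$.

**Theorem 5.1** *Suppose that condition (iv) of Theorem 1.3 holds for every $\eta>0$, as it always does if $p>1$ and $pq<p^*$. Let $U\Subset\Omega\subset\mathbb R^N$ be open sets and let $f\in W^{1,p}_{loc}(\Omega)$. Then*

$$\limsup_{\epsilon\to0}\int_U\left(\int_{U-x}\frac{|f(x+h)-f(x)|^{pq}}{|h|^{pq}}\,d\rho_\epsilon(h)\right)^{\frac1q}dx\le\int_U|\nabla f|^p\,dx.$$

*If $\mu_{\epsilon_j}\overset*\rightharpoonup\mu$, then along $\epsilon_j$ the integrals on the left converge to*

$$\int_U\left(\int_{S^{N-1}}|\nabla f(x)\cdot\sigma|^{pq}\,d\mu(\sigma)\right)^{\frac1q}dx.$$

**Proof.** After multiplying by a cutoff function, we may assume that $f\in W^{1,p}(\mathbb R^N)$. Choose $\eta>\operatorname{diam}U$, and for $x\in U$ set

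$$a_\epsilon(x):=\left(\int_{U-x}\frac{|f(x+h)-f(x)|^r}{|h|^r}\,d\rho_\epsilon(h)\right)^{\frac1r},\qquad b_\epsilon(x):=\left(\int_{S^{N-1}}|\nabla f(x)\cdot\sigma|^r\,d\mu_\epsilon(\sigma)\right)^{\frac1r}.$$

By Minkowski's inequality,

$$|a_\epsilon(x)-b_\epsilon(x)|\le R_\epsilon f(x)+|\nabla f(x)|\,\rho_\epsilon\big(\mathbb R^N\setminus(U-x)\big)^{\frac1r}.$$

The first term tends to zero in $L^p(U)$ by Theorem 1.3. The second does so by (1.1) and dominated convergence. Since $b_\epsilon\le|\nabla f|$, the first assertion follows. The second follows because $b_{\epsilon_j}$ converges pointwise, and hence in $L^p(U)$. ∎

Letting $U$ exhaust $\Omega$ gives the upper bound and the limit formula stated in [14] and recalled in [19, Theorem 5.1]. They hold for $p>1$ and $pq<p^*$, without the majorants required in [19]. At $pq=p^*$, which the statement in [14] includes, the upper bound is false. Indeed, for the mollifiers (1.4), Corollary 1.5 provides a compactly supported $f\in W^{1,p}(\mathbb R^N)$ that violates (iii). For this $f$, the upper limit in Theorem 5.1 is infinite whenever $U$ contains the $\eta$-neighborhood of the support of $f$.

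For functions of bounded variation, the estimate proved in [19, Section 3] for averages on balls extends to every admissible family.

**Theorem 5.2** *Let $p=1$, and suppose that $L:=\limsup_{\epsilon\to0}\Lambda(\rho_\epsilon^\eta)<\infty$. Then for every $f\in BV(\mathbb R^N)$*

$$\limsup_{\epsilon\to0}\int_{\mathbb R^N}\left(\int_{B(0,\eta)}\frac{|f(x+h)-f(x)-\nabla f(x)\cdot h|^q}{|h|^q}\,d\rho_\epsilon(h)\right)^{\frac1q}dx\le CL\,|D^sf|(\mathbb R^N).$$

**Proof.** Let $\psi=f*\theta_\tau\in W^{1,1}(\mathbb R^N)$, where $\theta_\tau$ is a standard smooth approximation of the identity. Then

$$\|\nabla f-\nabla\psi\|_{L^1}\le|D(f-\psi)|(\mathbb R^N)\le\|\nabla f-(\nabla f)*\theta_\tau\|_{L^1}+2|D^sf|(\mathbb R^N).$$

By (1.1) we have $L\ge1$. Hence (4.1) and Theorems 1.3 and 1.4 give

$$\limsup_{\epsilon\to0}\|R_\epsilon f\|_{L^1}\le CL\,|D(f-\psi)|(\mathbb R^N).$$

Now let $\tau\to0$. ∎

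We close by showing that, at the critical exponent, (iv) cannot in general be replaced by the simpler condition (1.3), even for radial functions.

**Example 5.3** Let $1<p<N$ and $pq=p^*$. With $n=\lceil1/\epsilon\rceil$, define

$$\rho_\epsilon:=\frac1n\sum_{k=n+1}^{2n}\frac{\chi_{E_k}}{|E_k|},\qquad E_k:=\Big\{2^{-k}<|h|\le\big(1+\tfrac1n\big)2^{-k}\Big\}.$$

For small $\epsilon$ we have $\rho_\epsilon^\eta=\rho_\epsilon$. Since $\mathcal S(\rho_\epsilon)=n^{1-1/q}\to\infty$, condition (1.3) fails.

To estimate $\mathcal B_\delta(\rho_\epsilon)$, we treat the shells separately, using the subadditivity of $t\mapsto t^{1/q}$. If $|x|>2\delta$ and $B(x,\delta)$ meets $E_k$, then $2^k\delta<2$ and $|x|$ is comparable to $2^{-k}$. Such points $x$ form a set of measure at most $C2^{-kN}(\frac1n+2^k\delta)$. Hölder's inequality on this set, applied as in Lemma 2.2 with $\gamma=0$, gives

$$\mathcal B_\delta(\rho_\epsilon)\le Cn^{-\frac1q}\sum_{\substack{n<k\le2n\\2^k\delta<2}}\Big(\frac1n+2^k\delta\Big)^{1-\frac1q}\le Cn^{-\frac1q}\big(n^{\frac1q}+1\big)\le C.$$

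Thus (iv) holds, and so does (1.2).
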